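# Subgame Perfection Is Undecidable in Three-Player Discounted-Sum Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies rational verification and synthesis for turn-based games on finite weighted graphs, where each player maximizes a discounted sum. We prove that it is undecidable whether a three-player game has a subgame perfect equilibrium with a prescribed payoff, and that the best equilibrium payoff of a player cannot even be approximated. This holds for every fixed rational discount factor, including $1/2$. Rational verification and both forms of rational synthesis are therefore undecidable for subgame perfect responses. For Nash responses, non-cooperative synthesis is undecidable for every discount factor, and verifying a non-strict threshold is decidable exactly when the inverse of the discount factor is an integer.

## 1 Introduction

A reactive system often interacts with agents whose programs are unknown but whose goals are known. It is then reasonable to require correctness only when these agents act in their own interest. *Rational verification* checks this requirement for a given strategy of the system, and *rational synthesis* asks for a strategy that meets it [19, 22].

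The usual models of rational behavior are the *Nash equilibrium* (NE) and the *subgame perfect equilibrium* (SPE). The second excludes threats that a player would not carry out, and is thus better suited to games on graphs. For $\omega$-regular objectives, rational synthesis is decidable in both models [16, 17].

Quantitative objectives are harder. Bruyère, Grandmont, and Raskin [15] classified most verification and synthesis problems for players who want to reach a target as soon as possible. They left SPEs for future work. For discounted sums, the other classical model of impatience, they pointed to an arithmetic obstacle, the *target discounted-sum problem* (TDS). It asks whether some infinite sequence of given weights has a given discounted sum, and its decidability is open [7, 8].

Brice, Raskin, and van den Bogaard [11] showed that rational verification for discounted sums is recursively enumerable and at least as hard as TDS, and left its decidability open. The existence of an SPE under payoff constraints is likewise left open in [9]. In this paper, we answer both questions for SPEs, and we settle most of the corresponding questions for NEs.

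**Table 1.** Summary of results for a fixed discount factor $\lambda$. The number of players in the environment is in parentheses. The symbols $\ge$ and $>$ give the type of threshold when it matters.

| | Verification | Coop. synthesis | Non-coop. synthesis |
|---|---|---|---|
| SPE, every $\lambda$ | Undecidable (3) | Undecidable (3) | Undecidable (3) |
| NE, $1/\lambda\notin\mathbb N$ | Undecidable for $\ge$ (18) | Undecidable for $>$ (18) | Undecidable (4) |
| NE, $1/\lambda\in\mathbb N$ | Decidable, cf. [14] | Decidable, cf. [14] | Undecidable (4) |

**Technical Contributions.** Our main result is that SPEs of three-player discounted-sum games simulate Turing machines. The games are deterministic and have perfect information, strategies are pure, and all players share one discount factor. The result does not depend on the difficulty of TDS: it also holds for $\lambda=1/2$, where TDS is decidable and finite automata can compare payoffs.

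The proof uses the circular nature of credible punishments. Along an SPE outcome, each remaining payoff is compared with the worst SPE payoff available after a deviation. That worst payoff is one real number, but its digits form an infinite word, and each opportunity to deviate lets the play read this word again from its beginning. We build punishments that read one another's digits in this way. Together they spell the run of an automaton that reads its own past output.

For NEs we give two further reductions. The first forces the system to write successive configurations of a machine on different branches of its strategy. The second uses the redundancy of expansions in a non-integer base to overwrite a remaining payoff any finite number of times.

**Related Work.** Constrained existence of SPEs is PSPACE-complete for quantitative reachability [12] and NP-complete for mean-payoff objectives [10]. It is undecidable for energy objectives, which contain unbounded counters [9, 11]. Discounted synthesis against one follower is linked to TDS in [18].

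When $1/\lambda$ is an integer, discounted-sum preferences are $\omega$-automatic [5]. For $\omega$-automatic preferences, Nash verification and cooperative Nash synthesis are decidable, while non-cooperative Nash synthesis is not [14]. We show that discounted sums alone suffice for the latter undecidability. In economics, discounted SPE payoffs are studied through optimal punishments and fixed points [1, 2], with algorithms for repeated games in, e.g., [3, 6].

We borrow several ingredients. Lemma 1 is Abreu's construction [1]. Testing an inequality by an outside option, and an equality by two opposite payoffs, is a known device; see, e.g., [11, 15, 25]. Comparing suffixes of an expansion with a fixed word recalls Parry's condition [24]. Lemma 13 is the digit algorithm of rational-base numeration [4].

**Structure of the Paper.** Section 2 gives the background. Section 3 states the problems and the results. Sections 4 and 5 contain the proofs for SPEs and NEs respectively. Section 6 concludes.

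## 2 Background

**Arenas and Plays.** An *arena* is a finite directed graph $(V,E)$ without dead ends, with an initial vertex $v_0$, a finite set of players, and an owner for each vertex. A *play* is an infinite path $\pi=\pi_0\pi_1\dots$, and a *history* is a finite path. We write $\pi_{\ge n}$ for $\pi_n\pi_{n+1}\dots$.

**Discounted-Sum Games.** A *game* is an arena with a rational discount factor $\lambda\in(0,1)$ and a weight function $w_i:E\to\mathbb Q$ for each player. Player $i$ maximizes
$$\mathsf{pay}_i(\pi)=\sum_{n\ge0}\lambda^n\,w_i(\pi_n,\pi_{n+1}).$$
An increasing affine transformation of $w_i$ preserves preferences, so our undecidability results also hold for weights in $\mathbb N$. Negating the weights gives the same results for costs. A *sink* is a vertex whose only outgoing edge is a loop with all weights zero.

**Strategies and Equilibria.** A *strategy* of player $i$ maps each history ending in one of his vertices to a successor. A profile of strategies determines one play, its *outcome*. The profile is an *NE* if no player can increase his payoff by changing only his own strategy. It is an *SPE* if this holds after every history.

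We use three standard facts. An SPE exists from every vertex [20]. The continuation of an SPE after a history is an SPE from the last vertex of that history. A profile is an SPE if no player can gain, after any history, by changing a single move [21].

**Lemma 1** ([1]). *Fix a play $\rho_v$ from each vertex $v$. Call a play $\pi$* safe *if, for every $n$ and every successor $v\ne\pi_{n+1}$ of $\pi_n$, the owner $i$ of $\pi_n$ satisfies*
$$\mathsf{pay}_i(\pi_{\ge n})\ge w_i(\pi_n,v)+\lambda\,\mathsf{pay}_i(\rho_v).$$
*If all the plays $\rho_v$ are safe, then they are all SPE outcomes.*

*Proof.* The players follow the current play, and switch to $\rho_v$ whenever someone deviates to $v$. After every history, the prescribed continuation is a suffix of a safe play. So no change of a single move is profitable. ∎

**Games in Rounds.** It is convenient to describe a game by finitely many *states*, each with a finite tree of depth at most three whose inner nodes belong to players. A *round* traverses the tree of the current state. The leaf reached gives a *reward* to each player and specifies the next state. The rewards of round $n\ge0$ are discounted by $\varepsilon^n$, where $\varepsilon=\lambda^D$ for some $D\ge4$.

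Such a description defines a game with discount factor $\lambda$. Join each leaf of depth $d$ to the next root by a fresh path of $D-d$ edges. Put the rewards, multiplied by $\lambda^{1-D}$, on the last edge, and put zero on all other edges. Payoffs from a root are then as described. Payoffs from an inner node differ from these by a positive factor, so we always measure payoffs from the beginning of a round. By choosing $D$, we can make $\varepsilon$ as small as we wish.

**Cellular Automata.** Let $A$ be a finite initial segment of $\mathbb N$ containing $0$ and $1$, and let $f:A^3\to A$ satisfy $f(0,0,0)=0$. For a finite or infinite word $u$, let $\tau(u)$ be the word of the same length with
$$\tau(u)_j=f(u_{j-2},u_{j-1},u_j),\qquad\text{where } u_{-1}=u_{-2}=0.$$
Put $c_0=10^\omega$ and $c_{n+1}=\tau(c_n)$. Only the first $2n+1$ letters of $c_n$ can be nonzero.

**Fact 2.** *From a Turing machine one can compute $A$, $f$, and a letter $\mathsf h\in A$ such that the machine halts on the empty tape if and only if $\mathsf h$ occurs in some $c_n$.*

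This is the usual local encoding of configurations, shifted one cell to the right at each step. The letter $0$ is a blank cell, and $1$ is a blank cell scanned in the initial state.

## 3 Studied Problems

**Constrained Existence.** The basic question about equilibria treats all players alike.

**Problem 3.** Given a game and a closed rational interval for each player, the *SPE constrained existence problem* asks whether some SPE gives each player a payoff in his interval.

**Rational Verification.** We now distinguish player $0$, the *leader*, from the other players, the *followers*. The leader announces a strategy $\sigma_0$. A profile containing $\sigma_0$ is a *$\sigma_0$-fixed NE* if no follower has a profitable deviation. It is a *$\sigma_0$-fixed SPE* if this holds after every history consistent with $\sigma_0$. The next problems have an NE version and an SPE version, and depend on a comparison $\rhd\in\{\ge,>\}$.

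**Problem 4.** Given a game, a strategy $\sigma_0$ described by a finite deterministic Mealy machine, and $c\in\mathbb Q$, the *verification problem* asks whether every $\sigma_0$-fixed equilibrium outcome $\pi$ satisfies $\mathsf{pay}_0(\pi)\rhd c$.

Non-strict thresholds are used in [15], and strict ones in [11]. Our lower bounds also apply to the universal version of [15], which allows nondeterministic machines.

**Rational Synthesis.** Here the strategy of the leader has to be found.

**Problem 5.** Given a game and $c\in\mathbb Q$:

- The *cooperative synthesis problem* asks whether there is a $\sigma_0$ such that some $\sigma_0$-fixed equilibrium outcome $\pi$ satisfies $\mathsf{pay}_0(\pi)\rhd c$.
- The *non-cooperative synthesis problem* asks whether there is a $\sigma_0$ such that all of them do.

**Example 6.** Let $\lambda=1/2$. Follower 1 either stops, with weights $(w_0,w_1,w_2)=(-1,1,0)$, or moves with zero weights to a vertex $v$ of follower 2. From $v$, two edges lead to sinks, with weights $(0,4,x)$ and $(0,0,0)$. Stopping is always an NE outcome, because follower 2 can threaten to take the second edge. It is an SPE outcome exactly when $x\le0$. So the guarantee of the leader against SPEs depends on the worst SPE payoff of follower 1 from $v$.

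**Main Results.** Our main theorem concerns SPEs.

**Theorem 7.** *Fix a rational $\lambda\in(0,1)$. From a Turing machine one can compute a three-player game with discount factor $\lambda$ and weights in $[-1,1]$ with the following property. If the machine does not halt, some SPE has payoff $(0,1,0)$. If it halts, every SPE gives player 2 at most $1/4$. Moreover, for this fixed $\lambda$:*

*(a) The SPE constrained existence problem is $\Pi^0_1$-complete, already with three players.*

*(b) No algorithm approximates within $1/3$ the supremum of a player's SPE payoffs in three-player games with weights in $[-1,1]$.*

*(c) SPE verification, cooperative synthesis, and non-cooperative synthesis are undecidable for both comparisons, already with three followers and a leader who owns no vertex.*

For NEs we obtain the following.

**Theorem 8.** *Fix a rational $\lambda\in(0,1)$.*

*(a) Non-cooperative Nash synthesis is undecidable for both comparisons, already with four followers.*

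*(b) If $1/\lambda\notin\mathbb N$, then Nash verification with $\ge$ and cooperative Nash synthesis with $>$ are undecidable, already with eighteen followers. If $1/\lambda\in\mathbb N$, both problems are decidable for both comparisons.*

## 4 Subgame Perfect Equilibria

In this section we prove Theorem 7, in three steps.

1. We show that an automaton with two heads on its own output can simulate a Turing machine.
2. We build a game whose worst SPE payoffs encode the run of such an automaton.
3. We add a move that is played in some SPE exactly when this run avoids a given set of states.

### 4.1 Self-Reading Automata

A *self-reading automaton* consists of a set $Q=\{0,\dots,N-1\}$ with $N\ge2$, a map $\delta:Q^3\to Q$, and two sets $F_1,F_2\subseteq Q$. Its *run* $x_0x_1\dots$ is defined by
$$x_0=0,\qquad x_{n+1}=\delta\big(x_n,\;x_{n-r_1(n)},\;x_{n-r_2(n)}\big),$$
where $r_k(n)$ is the largest $r\le n$ such that $r=0$ or $x_r\in F_k$. Thus two heads move along the run at unit speed, and head $k$ is reset to position $0$ whenever the current state is in $F_k$.

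**Lemma 9.** *From a Turing machine one can compute a self-reading automaton and a set $H\subseteq Q\setminus\{0\}$ such that the machine halts if and only if the run visits $H$.*

*Proof.* Take $A,f,\mathsf h$ from Fact 2. Each state carries an output letter in $A\cup\{\#\}$, and the heads use only the output letters of the states they read. The output will be $\#u_0\#u_1\#u_2\cdots$ with $u_k\in A^*$. Let $t_k$ be the position of the symbol $\#$ preceding $u_k$. At time $t_k$, head 1 is reset if $k$ is odd, and head 2 is reset if $k$ is even.

The prefix $\#00\#10\#$ is built into the automaton, so $t_0=0$, $t_1=3$, and $t_2=6$. From time $t_k$, for $k\ge2$, the automaton uses the head that was reset at time $t_{k-1}$. The letter read at time $n$ determines the letter written at position $n+1$, as follows.

1. Write $0$ for each letter read, up to and including the first $\#$.
2. While reading the next word $u\in A^*$, write $\tau(u)$.
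3. On reading the next $\#$, use three steps to write the last two letters of $\tau(u00)$ and then $\#$.

This needs only finite memory: the parity of $k$, the current stage, and the last two letters of $u$.

We claim that for all $k\ge2$,
$$t_{k-2}<t_k-t_{k-1}\le t_{k-1}\qquad\text{and}\qquad t_k-t_{k-1}\ge3.$$
This holds for $k=2$. Suppose it holds for $k$. At time $t_k$, the head in use is at position $t_k-t_{k-1}$. The first $\#$ it reads is therefore at position $t_{k-1}$, so $u=u_{k-1}$. It reads the next $\#$ at time $t_{k-1}+t_k$. Hence $t_{k+1}=t_k+t_{k-1}+3$, which gives the claim for $k+1$.

Thus $u_k$ is $\tau(u_{k-1}00)$ preceded by zeros. Since $u_1=10$, induction shows that $u_k0^\omega$ is $c_{k-1}$ preceded by zeros, for all $k\ge1$. Let $H$ be the set of states with output $\mathsf h$. ∎

### 4.2 Construction of the Game

Fix an automaton and a set $H$ as in Lemma 9. Put $K=3N^3$ and choose $\varepsilon\le1/(20K)$. Define
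$$z^0_n=x_n,\qquad z^k_n=Nz^{k-1}_n+x_{n-r_k(n)}\quad(k=1,2),\qquad Z_k=\sum_{n\ge0}\varepsilon^nz^k_n .$$
In base $N$, the three digits of $z^2_n$ are the current state and the two states under the heads. For $0\le y<N^3$, let $\delta(y)$ be $\delta$ applied to the three digits of $y$. Since $x_0=0$,
$$Z_0=\varepsilon\sum_{n\ge0}\varepsilon^n\delta(z^2_n).\tag{1}$$

The players are $1,2,3$, with indices taken modulo 3. The game is given in rounds. It has eighteen *modules* $g=(k,s,i)$, with *level* $k\in\{0,1,2\}$, sign $s\in\{+1,-1\}$, and $i\in\{1,2,3\}$. It has one further module $\top$, for which $i=1$. In each module, we call $i$ the *subject*, $a=i+1$ the *proposer*, and $b=i+2$ the *checker*.

We will show that the worst SPE payoff of the subject of $g=(k,s,i)$ is
$$T(g)=sZ_k .$$
We also put $T(\top)=0$. Levels 1 and 2 each append the digit read by one head, and level 0 applies $\delta$.

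Table 2 specifies the *letters* of each module and their rewards. It also gives two modules $g_a$ and $g_b$, whose subjects are $a$ and $b$. At level $k\in\{1,2\}$, a letter $y$ is a *reset letter* if its leading digit $\lfloor y/N^k\rfloor$ is in $F_k$. The other modules have no reset letter. The *bonus* $\beta(y)$ is $2N$ for a reset letter and $0$ otherwise.

**Table 2.** The modules.

| | $(k,s,i)$ with $k\in\{1,2\}$ | $(0,s,i)$ | $\top$ |
|---|---|---|---|
| Letters | $y=Ny'+y''$ with $0\le y'<N^k$, $0\le y''<N$ | $0\le y<N^3$ | $y\in Q\setminus H$ |
| Reward of $i$ | $sy$ | $\varepsilon s\,\delta(y)$ | $0$ |
| Reward of $a$ | $\varepsilon sy'$ | $\varepsilon y$ | $\varepsilon y$ |
| Reward of $b$ | $\varepsilon(sy''+\beta(y))$ | $-\varepsilon y$ | $-\varepsilon y$ |
| $g_a$ | $(k-1,s,a)$ | $(2,+1,a)$ | $(0,+1,a)$ |
| $g_b$ | $(0,s,b)$ | $(2,-1,b)$ | $(0,-1,b)$ |
| Intended letter $y^*_n$ | $z^k_n$ | $z^2_n$ | $x_n$ |

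Each module has an *entry state* and a *loop state*. A round proceeds as follows.

1. The proposer proposes a letter $y$. In the entry state he may *exit* instead.
2. The checker *accepts* or *vetoes* $y$. In the entry state, or if $y$ is a reset letter, he may *exit* instead.
3. After a veto, the subject chooses $e\in\{+1,-1\}$.

| End of the round | Rewards of $(i,a,b)$ | Next state |
|---|---|---|
| Acceptance | as in Table 2 | loop state of $g$ |
| Exit of $a$ | $(K,\,0,\,0)$ | entry state of $g_a$ |
| Exit of $b$ | $(K,\,0,\,\varepsilon\beta(y))$ | entry state of $g_b$ |
| Veto | $(K,\,-\varepsilon K,\,e\,\varepsilon K)$ | sink |

Exits compare a remaining payoff with the worst SPE payoff of another module. The bonus ends the previous comparison when a head is reset. Vetoes make it possible to impose a letter on the proposer.

The intended letters and the numbers $Z_k$ are used only in the analysis. The game itself is computable from the automaton.

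We record some bounds on absolute values. Every reward is at most $K$, so every payoff is at most $2K$. In either state of a module, the rewards of $a$ and $b$ are at most $\varepsilon K$. Therefore
$$|\mathsf{pay}_a|,\ |\mathsf{pay}_b|\le3\varepsilon K\quad\text{for every play from a state of the module.}\tag{2}$$
Their rewards in Table 2 are at most $\varepsilon N^3$, so any discounted sum of these rewards is at most $2\varepsilon N^3\le\varepsilon K$.

By (1) and the definitions, the discounted sum of rewards along the intended letters is $T(g)$ for the subject and $\varepsilon T(g_a)$ for the proposer. At level 0 and in $\top$, it is $\varepsilon T(g_b)$ for the checker.

### 4.3 Existence of the Intended Punishments

Let $\rho_g$ be the play from the entry state of $g$ in which $y^*_n$ is proposed and accepted in every round $n$. The play $\rho_\top$ exists only if the run avoids $H$.

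**Lemma 10.** *For each $g\neq\top$, the play $\rho_g$ is an SPE outcome. If the run avoids $H$, so is $\rho_\top$.*

*Proof.* No other module leads to $\top$, so we omit $\top$ if the run visits $H$. We apply Lemma 1 to the following plays.

- From the entry state of $g$, follow $\rho_g$. From its loop state, follow $\rho_g$ without its first round.
- From a node of the checker, he vetoes and the subject chooses $e=+1$.
- From a node of the subject, he chooses $e=-1$.
- From any other vertex, proceed to the next state and follow the play of that state.

The subject is indifferent at his nodes. A prescribed veto gives the checker $\varepsilon K$. Accepting would give him at most $\varepsilon K$, and exiting at most $\varepsilon(2N+2N^3)\le\varepsilon K$. It remains to show that $\rho_g$ is safe.

Along $\rho_g$, the remaining payoffs of $a$ and $b$ are at least $-\varepsilon K$. Proposing another letter gives $a$ exactly $-\varepsilon K$, and an unprescribed veto gives $b$ exactly $-\varepsilon K$. The exit of $a$ gives him $\varepsilon T(g_a)$, which equals his payoff in $\rho_g$. At level 0 and in $\top$, the exit of $b$ likewise leaves his payoff unchanged.

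Finally, consider an exit of $b$ in round $r$ at level $k\in\{1,2\}$. Then $r_k(r)=r$, and the exit gives him $\varepsilon(\beta(y^*_r)+sZ_0)$. Let $r+\ell$ be the next round with a reset letter. For $j<\ell$, the last digit of $y^*_{r+j}$ is $x_j$. If there is no such round, staying therefore gives him exactly the exit payoff. Otherwise, he receives the bonus in round $r+\ell$, and all later bonuses are nonnegative. Staying then exceeds exiting by at least
$$\varepsilon^{\ell+1}\Big(2N-\frac{N-1}{1-\varepsilon}\Big)\ge0 .\qquad∎$$

### 4.4 Optimality of the Intended Punishments

The modules refer to one another in cycles. We must exclude families of harsher punishments that sustain one another.

Call a module $g\ne\top$ *$n$-correct* if every SPE outcome from its entry state gives its subject at least $T(g)-5K\varepsilon^n$. Every such module is $0$-correct, because payoffs are at least $-2K$ and $|T(g)|\le K$.

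Suppose that, along an SPE outcome, a player declines an exit to an $n$-correct module $g'$. He is the subject of $g'$, and the continuation after the exit is an SPE. Hence
$$\text{his payoff from that round on}\ \ge\ \text{his exit reward}+\varepsilon\big(T(g')-5K\varepsilon^n\big).\tag{3}$$

**Lemma 11.** *Let $g$ be a module, possibly $\top$, such that $g_a$ and $g_b$ are $n$-correct. Let $\pi$ be an SPE outcome from its entry state, and let $m<n$. Suppose that $\pi$ accepts the intended letters in rounds $0,\dots,m-1$, and accepts $y\ne y^*_m$ in round $m$. Then $g=(k,s,i)$ with $k\in\{1,2\}$, and $s(y-y^*_m)\ge1$.*

*Proof.* Let $\varepsilon d$ be the proposer's reward for $y$ minus his reward for $y^*_m$. Then $d$ is an integer. By (2) and the bound following it,
$$\mathsf{pay}_a(\pi)-\varepsilon T(g_a)=\varepsilon^{m+1}(d+\theta)\qquad\text{with }|\theta|\le4K\varepsilon .$$
He declined to exit in round 0, so by (3) this difference is at least $-5K\varepsilon^{n+1}$. As $m<n$, we get $d\ge-9K\varepsilon>-1$. Thus $d\ge0$.

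At level 0 and in $\top$, this says that $y\ge y^*_m$. The same argument for the checker gives $y\le y^*_m$, a contradiction. So the level $k$ is 1 or 2, and $d=s(y'-z^{k-1}_m)$. If $d\ge1$, then $s(y-y^*_m)\ge N-(N-1)=1$.

Suppose that $d=0$. Then $y$ and $y^*_m$ have the same leading digit. So the last round up to $m$ in which the checker could exit is $r=r_k(m)$. Put $j=m-r$, and let $\beta$ be the bonus in round $r$. By (2), his payoff from round $r$ on is
$$\varepsilon\Big(\beta+\sum_{t<j}\varepsilon^tsx_t+\varepsilon^j(sy''+\theta_1)\Big)\qquad\text{with }|\theta_1|\le3K\varepsilon .$$
By (3), this is at least $\varepsilon(\beta+sZ_0-5K\varepsilon^n)$. Moreover,
$$sZ_0=\sum_{t<j}\varepsilon^tsx_t+\varepsilon^j(sx_j+\theta_2)\qquad\text{with }|\theta_2|\le K\varepsilon .$$
As $j<n$, we obtain $s(y''-x_j)\ge-9K\varepsilon>-1$. The last digit of $y^*_m$ is $x_j$, so $s(y''-x_j)=s(y-y^*_m)$. This is a nonzero integer, and hence it is at least 1. ∎

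**Proposition 12.** *For each $g\neq\top$, the least SPE payoff of the subject from the entry state of $g$ is $T(g)$.*

*Proof.* The payoff $T(g)$ is attained, by Lemma 10. We show that every module $g\ne\top$ is $n$-correct for every $n$.

Suppose that $g_a$ and $g_b$ are $n$-correct. Let $\pi\ne\rho_g$ be an SPE outcome from the entry state of $g$, and let $m$ be the first round in which the two plays differ. Let $d$ be the subject's reward in this round of $\pi$, minus his reward in this round of $\rho_g$. Then
$$\Delta:=\mathsf{pay}_i(\pi)-T(g)=\varepsilon^m(d+\theta)\qquad\text{with }|\theta|\le4K\varepsilon<1 .$$
There are three cases.

- Round $m$ ends with an exit or a veto. Then $d\ge K-N^3\ge1$, so $\Delta>0$.
- Round $m$ ends with an acceptance, and $m<n$. Then $d\ge1$ by Lemma 11, so $\Delta>0$.
- Round $m$ ends with an acceptance, and $m\ge n$. At levels 1 and 2, we have $|d|\le N^3$, so $\Delta\ge-5K\varepsilon^n$. At level 0, we have $|d|\le\varepsilon N$, so $\Delta\ge-5K\varepsilon^{n+1}$.

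Thus $g$ is $n$-correct, and it is $(n+1)$-correct if its level is 0.

Now assume that all modules of level 0 are $n$-correct. By Table 2, so are those of level 1, and then those of level 2. Hence those of level 0 are $(n+1)$-correct. Induction on $n$ completes the proof. ∎

### 4.5 Undecidability

*Proof of Theorem 7.* Player 1 is the subject of $\top$. If the machine does not halt, the run avoids $H$. By Lemma 10, some SPE from the entry state of $\top$ gives player 1 the payoff $0$.

Suppose that the machine halts, and let $\pi$ be any SPE outcome from this state. Some $x_n$ is not a letter of $\top$, so there is a first round $m$ in which $\pi$ does not accept $x_m$. By Proposition 12, we can apply Lemma 11 with $n=m+1$. It shows that round $m$ ends with an exit or a veto. So player 1 gets at least $\varepsilon^m(K-2K\varepsilon)>0$.

Multiply all weights by a positive rational so that all weights and payoffs have absolute value at most $1/4$. Add an initial vertex $v_0$ of player 1 with two edges. One leads to the entry state of $\top$ and has zero weights. The other, called *stop*, leads to the sink and has weights $(0,1,0)$.

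Some SPE takes the stop edge exactly when some SPE from the entry state of $\top$ gives player 1 at most $0$. By the above, this happens exactly when the machine does not halt. Every play that does not stop gives player 2 at most $1/4$. This proves the first assertion, item (b), and the hardness in item (a). The constrained existence problem is co-recursively enumerable [9], which completes (a).

For (c), add a leader who owns no vertex and whose only nonzero weight is on the stop edge. If this weight is $1$, cooperative synthesis with $c=1/2$ has a positive answer exactly when the machine does not halt. If it is $-1$, verification and non-cooperative synthesis with $c=-1/2$ have a positive answer exactly when the machine halts. ∎

It follows that finite memory does not suffice to meet an SPE payoff constraint. Indeed, one can decide whether a given finite-memory profile is an SPE [11], so otherwise non-halting would be recursively enumerable.

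## 5 Nash Equilibria

We now prove Theorem 8. Punishments in an NE need not be credible, so the construction of Section 4 does not apply.

### 5.1 Non-Cooperative Synthesis

Take $A=\{0,\dots,N-1\}$, $f$, and $\mathsf h$ from Fact 2, and choose $\varepsilon\le1/(50N)$. For a finite or infinite word $u$, put $[u]=\sum_j\varepsilon^ju_j$. We use the convention $\varepsilon^\infty=0$. For every infinite word $c$, we have two estimates.

- **(E1)** If $u$ is a prefix of $c$, then $|[u]-[c]|\le2N\varepsilon^{|u|}$.
- **(E2)** If $|[u]-[c]|<4N\varepsilon^{|u|}$, then $u$ is a finite prefix of $c$.

The first is a geometric sum. For the second, the strict inequality forces $|u|<\infty$. A first difference at a position $j<|u|$ would give $|[u]-[c]|\ge\varepsilon^j(1-2N\varepsilon)>4N\varepsilon^{|u|}$.

**The Game.** The four followers are the pairs $(j,s)\in\{0,1\}\times\{+1,-1\}$, and $s$ is their *sign*. The game passes through *stages* $n=-1,0,1,\dots$, of one round each. For $n\ge0$, the state stores only the parity of $n$. At stage $n$, the followers with $j\equiv n\pmod 2$ are *old*, and the other two are *new*. All rewards not mentioned are zero.

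At a stage $n\ge0$, the leader either *concludes*, with reward $1$ for himself, or *continues*. If he continues, the new follower of sign $+1$ may *exit*, and then the new follower of sign $-1$ may exit. An exit gives $-1$ to the leader and $1$ to the other new follower. If nobody exits, both old followers get $1$ and stage $n+1$ begins.

A conclusion or an exit starts a *writing phase*. In each of its rounds, the leader either writes the next letter $u_j$ of a word $u$, or stops and moves to the sink.

- The old follower of sign $s$ gets $su_j$ for a letter and $4N$ for the stop.
- If a follower of sign $s$ has exited, he gets $\varepsilon s\,\tau(u)_j$ for a letter and $10N\varepsilon$ for the stop.
- After a conclusion, the leader may stop only once he has written $\mathsf h$.

Finitely many states suffice for these phases.

At stage $-1$, the leader has no choice, and the new followers may exit in turn. An exit of sign $s$ leads to the sink. It gives $-1$ to the leader, $\varepsilon^2s$ to the exiting follower, and $1$ to the other new follower. If nobody exits, stage 0 begins.

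Consider the new follower of sign $s$ at stage $n$, and measure his payoff from that stage.

1. If he exits and the leader writes $u$, he gets $\varepsilon^2(s[\tau(u)]+10N\varepsilon^{|u|})$. For $n=-1$, he gets $\varepsilon^2s[c_0]$.
2. If a writing phase with word $u$ starts at stage $n+1$, he gets $\varepsilon^2(s[u]+4N\varepsilon^{|u|})$.
3. Otherwise, the other new follower exits at stage $n$, or stage $n+2$ is reached. He then gets at least $\varepsilon-8N\varepsilon^2$.

The payoff in case 1 is at most $12N\varepsilon^2$, so case 3 is always strictly better than case 1.

*Proof of Theorem 8(a).* We take the threshold $0$.

Suppose that $\mathsf h$ occurs in $c_m$. Let the leader continue before stage $m$ and conclude at stage $m$. In every writing phase of stage $n$, he writes the prefix of $c_n$ of length $\ell_n=3m+1-n$ and stops. At stage $m$, this prefix contains $\mathsf h$.

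Let $-1\le n<m$. By (E1), the payoff in case 1 is at most $\varepsilon^2(s[c_{n+1}]+12N\varepsilon^{\ell_n})$. The payoff in case 2 is at least $\varepsilon^2(s[c_{n+1}]+2N\varepsilon^{\ell_n-1})$, which is larger. So a follower who exits would always gain by declining. Every NE outcome therefore contains the conclusion, and gives the leader a positive payoff.

Conversely, suppose that every $\sigma_0$-fixed NE gives the leader a nonnegative payoff. Then no such NE has an exit in its outcome. Consider only plays consistent with $\sigma_0$. The opportunities to exit are linearly ordered, and taking an opportunity $e$ determines a unique play $\pi_e$.

We claim that every play that declines $e$ gives its owner strictly more than $\pi_e$ does. Otherwise, let $e$ be the first counterexample, and let $\pi$ be a play that declines $e$ and gives its owner no more than $\pi_e$. Then $\pi$ falls under case 2, so the owner of $e$ has no further choice along $\pi$. Let the followers exit exactly at $e$ and at the exit taken by $\pi$, if there is one. The outcome is $\pi_e$. An earlier exit is unprofitable by the choice of $e$, and declining $e$ produces $\pi$. This profile is thus a $\sigma_0$-fixed NE with an exit, a contradiction.

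We now show by induction that every word written at stage $n$ is a finite prefix of $c_n$. For a word $u$ of stage 0, the claim gives $s[u]+4N\varepsilon^{|u|}>s[c_0]$ for both signs, and (E2) applies.

Suppose that the leader continues at stage $n$, and let $u^s$ be the word written after the exit of sign $s$. Then $\tau(u^s)$ is a prefix of $c_{n+1}$. By the claim and (E1), every word $u$ of stage $n+1$ satisfies
$$s[u]+4N\varepsilon^{|u|}>s[c_{n+1}]+8N\varepsilon^{|u^s|}\qquad(s=\pm1).$$
By (E2), $u$ is a finite prefix of $c_{n+1}$. Adding the two inequalities also shows that $u$ is shorter than both words $u^s$.

Lengths cannot decrease forever, so the leader concludes at some stage $m$. The word he then writes is finite, so it contains $\mathsf h$. It is a prefix of $c_m$, so the machine halts. ∎

### 5.2 Verification and Cooperative Synthesis

Write $\lambda=p/q$ in lowest terms. A *digit* is an integer in $[-q^2,q^2]$.

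**Lemma 13.** *For every $\ell\ge0$ and every real $x\in[-1,1]$, there are digits $d_0,\dots,d_\ell$ with $\big|\sum_{k\le\ell}\lambda^kd_k-x\big|\le q^{-\ell}$.*

*Proof.* Choose $x'\in q^{-\ell}\mathbb Z\cap[-1,1]$ within $q^{-\ell}$ of $x$. Since $p$ is invertible modulo $q$, we can choose $d_\ell,\dots,d_1\in\{0,\dots,q-1\}$ successively so that
$$x'-\sum_{k=j}^\ell\lambda^kd_k\in q^{-(j-1)}\mathbb Z\qquad(j=\ell,\dots,1).$$
The final remainder $d_0$ is an integer of absolute value at most $1+(q-1)\lambda/(1-\lambda)\le q^2$. ∎

**Programs.** A *program* is a finite graph with a start node and a halt node. Its edges are labeled $\mathsf{add}(j,d)$ or $\mathsf{check}(j)$, where $1\le j\le4$ and $d=\pm1$. The integer registers $R_1,\dots,R_4$ start at zero, and $\mathsf{add}(j,d)$ adds $d$ to $R_j$. A path is *valid* if $R_j\ge0$ at each $\mathsf{check}(j)$.

The existence of a valid path from start to halt is undecidable. Indeed, a two-counter machine [23] is simulated by storing each counter and its opposite. A decrement is followed by a check of the counter, and a zero test is a check of its opposite.

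**The Game.** Each edge carries an integer vector, zero unless stated otherwise. Its coordinates are called $X_1,\dots,X_4,Y,U$. There is one follower for each of the seventeen linear forms
$$X_j\pm U-Y,\qquad Y-X_j,\qquad 2X_j+U,\qquad -Y,$$
and his weight on an edge is his form applied to its vector. An eighteenth follower, the *driver*, has zero weights. The leader owns no vertex and has weight $-U$. We use two gadgets.

- $\mathsf{test}(L)$ is a vertex of follower $L$, who either exits to the sink or proceeds.
- $\mathsf{set}(X)$ has an entry vertex and one vertex for each digit, all owned by the driver. From each of these vertices, an edge leads to the vertex of each digit $d$, and carries $d$ in coordinate $X$. From a digit vertex, the driver may also proceed.

The game begins with $\mathsf{test}(-Y)$ and the four gadgets $\mathsf{test}(Y-X_j)$. It then enters the program, whose nodes belong to the driver; a dead end other than halt leads to the sink. We replace $\mathsf{check}(j)$ by $\mathsf{test}(2X_j+U)$, and $\mathsf{add}(j,d)$ by
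$$\mathsf{set}(Y);\quad\mathsf{test}(X_j+dU-Y);\quad\mathsf{set}(X_j);\quad\mathsf{test}(Y-X_j).$$
After the halt node come $\mathsf{set}(X_1),\dots,\mathsf{set}(X_4),\mathsf{set}(Y)$, and a *final edge* to the sink that carries $1$ in coordinate $U$.

*Proof of Theorem 8(b).* Assume first that $p\ge2$. Given a play, define the *value* of a coordinate at time $n$ as $\sum_{m\ge n}\lambda^me_m$, where $e_m$ is that coordinate on the $m$-th edge. The value of $X\ne U$ changes only inside $\mathsf{set}(X)$. By exiting at time $n$, follower $L$ loses exactly $L$ applied to the current values. The driver is indifferent. Hence a play without exits is an NE outcome if and only if $L\ge0$ at each $\mathsf{test}(L)$ that it visits.

We show that some NE outcome takes the final edge if and only if the program has a valid path from start to halt.

Suppose that an NE outcome takes the final edge at time $t$. Until then, $U$ has value $\lambda^t>0$. The initial tests give $X_j\le0$. The tests in $\mathsf{add}(j,d)$ bound the new value of $X_j$ by its old value plus $dU$. So $X_j\le R_jU$ at every program node. At a check, we get $R_j\ge-1/2$, and hence $R_j\ge0$. The path is valid.

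Conversely, take a valid path with $J$ additions, and put $\eta=1/(4J+8)$. We first choose ideal values, in units of $U$. Initially $Y=-\eta$ and $X_j=-2\eta$. An addition sets $Y$ to $X_j+d-\eta$, and then sets $X_j$ to $Y-\eta$. The last five gadgets set their coordinates to $0$. At program nodes we have $X_j\ge R_j-2\eta(J+1)>R_j-1/2$, so all tests hold strictly.

For each visit to a $\mathsf{set}$ gadget, let $\Delta$ be the old ideal value minus the new one. The ideal value of a coordinate other than $U$ is the sum of its later amounts $\Delta$. There are finitely many tests, so it suffices to realize each $\Delta$ with a small enough error, in units of $U$.

We choose the digits from the last gadget to the first. When we treat a gadget, the number $m$ of steps from its last digit to the final edge is already fixed. In units of $U$, the digits $d_0,\dots,d_\ell$ contribute
$$\lambda^{-m-\ell}\sum_{k\le\ell}\lambda^kd_k .$$
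For large $\ell$, we apply Lemma 13 to $x=\lambda^{m+\ell}\Delta$. The error is at most $\lambda^{-m-\ell}q^{-\ell}=\lambda^{-m}p^{-\ell}$. It tends to zero because $p\ge2$. Choices in earlier gadgets do not change this contribution. We obtain an NE outcome that takes the final edge.

The payoff of the leader is negative if the final edge is taken, and zero otherwise. So verification of $\mathsf{pay}_0\ge0$ is undecidable. Negating his weights gives the same for cooperative synthesis with $\mathsf{pay}_0>0$.

Assume now that $p=1$. We recall the standard argument for completeness; compare [5, 14]. For verification, first take the product of the game with the Mealy machine. A play $\pi$ is then the outcome of a $\sigma_0$-fixed NE, for some $\sigma_0$, exactly when $\mathsf{pay}_i(\pi_{\ge n})\ge\mathsf{Val}_i(\pi_n)$ whenever follower $i$ owns $\pi_n$ [13]. Here $\mathsf{Val}_i$ is his zero-sum value against all other players, which is rational and computable [26].

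For $\theta_0\in\mathbb Q$, put $\theta_{n+1}=q(\theta_n-w_i(\pi_n,\pi_{n+1}))$. Then
$$\theta_n=\mathsf{pay}_i(\pi_{\ge n})+q^n(\theta_0-\mathsf{pay}_i(\pi)).$$
Let $W$ bound all payoffs in absolute value. We have $\mathsf{pay}_i(\pi)\ge\theta_0$ exactly when no $\theta_n$ exceeds $W$, and this is guaranteed once some $\theta_n$ is below $-W$. The denominators of the $\theta_n$ are bounded, so a finite automaton can test this condition. Thus the set of NE outcomes and the threshold condition are effectively $\omega$-regular, and both problems are decidable. ∎

## 6 Conclusion

We have shown that constrained existence, rational verification, and rational synthesis are undecidable for SPEs in discounted-sum games, with three rational players and any fixed rational discount factor. A solution to the target discounted-sum problem would therefore not yield algorithms for them. For NEs, non-cooperative synthesis is undecidable for every discount factor, while verification of non-strict thresholds depends on whether $1/\lambda$ is an integer.

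Several questions are not settled here. (1) The case of two players is open. Our modules use two players to pin down the input of $\delta$ and a third to receive its output. (2) For $1/\lambda\notin\mathbb N$, Nash verification with $>$ and cooperative Nash synthesis with $\ge$ remain open. The reduction of Section 5.2 needs to detect an arbitrarily small nonzero payoff. (3) Our proofs concern pure strategies, and it would be interesting to extend Theorem 7 to randomized ones.

## References

1. D. Abreu. On the theory of infinitely repeated games with discounting. *Econometrica* 56(2), 1988.
2. D. Abreu, D. Pearce, E. Stacchetti. Toward a theory of discounted repeated games with imperfect monitoring. *Econometrica* 58(5), 1990.
3. D. Abreu, Y. Sannikov. An algorithm for two-player repeated games with perfect monitoring. *Theoretical Economics* 9(2), 2014.
4. S. Akiyama, C. Frougny, J. Sakarovitch. Powers of rationals modulo 1 and rational base number systems. *Israel J. Math.* 168, 2008.
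5. S. Bansal, S. Chaudhuri, M. Y. Vardi. Comparator automata in quantitative verification. *Log. Methods Comput. Sci.* 18(3), 2022.
6. K. Berg, M. Kitti. Equilibrium paths in discounted supergames. *Discrete Appl. Math.* 260, 2019.
7. N. Bertrand, P. Ghorpade, S. Rajasekaran, S. Rubin, M. Y. Vardi. The stochastic target discounted-sum problem. arXiv:2609.03670, 2026.
8. U. Boker, T. A. Henzinger, J. Otop. The target discounted-sum problem. *LICS*, 2015.
9. L. Brice. *Equilibria in Multiplayer Graph Games: An Algorithmic Study.* PhD thesis, Université libre de Bruxelles. arXiv:2605.19954.
10. L. Brice, J.-F. Raskin, M. van den Bogaard. The complexity of SPEs in mean-payoff games. *ICALP*, 2022.
11. L. Brice, J.-F. Raskin, M. van den Bogaard. Rational verification for Nash and subgame-perfect equilibria in graph games. *MFCS*, 2023. Long version: arXiv:2301.12913.
12. T. Brihaye, V. Bruyère, A. Goeminne, J.-F. Raskin, M. van den Bogaard. The complexity of subgame perfect equilibria in quantitative reachability games. *Log. Methods Comput. Sci.* 16(4), 2020.
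13. V. Bruyère. Synthesis of equilibria in infinite-duration games on graphs. *ACM SIGLOG News* 8(2), 2021.
14. V. Bruyère, E. Filiot, C. Grandmont, J.-F. Raskin. An automata-based approach to games with ω-automatic preferences. arXiv:2602.08549, 2026.
15. V. Bruyère, C. Grandmont, J.-F. Raskin. As soon as possible but rationally. *CONCUR*, 2024. arXiv:2403.00399.
16. V. Bruyère, J.-F. Raskin, A. Reynouard, M. van den Bogaard. The non-cooperative rational synthesis problem for subgame perfect equilibria and ω-regular objectives. arXiv:2412.08547, 2024.
17. R. Condurache, E. Filiot, R. Gentilini, J.-F. Raskin. The complexity of rational synthesis. *ICALP*, 2016.
18. E. Filiot, R. Gentilini, J.-F. Raskin. The adversarial Stackelberg value in quantitative games. *ICALP*, 2020.
19. D. Fisman, O. Kupferman, Y. Lustig. Rational synthesis. *TACAS*, 2010.
20. D. Fudenberg, D. Levine. Subgame-perfect equilibria of finite- and infinite-horizon games. *J. Econ. Theory* 31(2), 1983.
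21. D. Fudenberg, J. Tirole. *Game Theory.* MIT Press, 1991.
22. O. Kupferman, G. Perelli, M. Y. Vardi. Synthesis with rational environments. *Ann. Math. Artif. Intell.* 78(1), 2016.
23. M. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
24. W. Parry. On the β-expansions of real numbers. *Acta Math. Acad. Sci. Hungar.* 11, 1960.
25. M. Ummels, D. Wojtczak. The complexity of Nash equilibria in stochastic multiplayer games. *Log. Methods Comput. Sci.* 7(3), 2011.
26. U. Zwick, M. Paterson. The complexity of mean payoff games on graphs. *Theoret. Comput. Sci.* 158, 1996.
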